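\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm1}{Theorem~A}
\newtheorem*{mainthm2}{Theorem~B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\fpt}{fpt}
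\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[A short proof of a Gorenstein criterion]{A short proof of the Gorenstein criterion for\\ $F$-pure and log canonical graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal $F$-pure standard graded ring is quasi-Gorenstein exactly when the $F$-pure threshold of its homogeneous maximal ideal is minus its $a$-invariant. Singh, Takagi, and Varbaro proved this for rings with a Noetherian anti-canonical cover, and Pande removed that hypothesis using intersection theory. We give a short algebraic proof, which comes down to the fact that a valuation takes only finitely many values on a finite-dimensional vector space. The same argument proves the local form of the criterion conjectured by Singh, Takagi, and Varbaro. We also remove the anti-canonical hypothesis from their graded theorem in characteristic zero.
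\end{abstract}

\maketitle

\section{Introduction}

The $F$-pure threshold $\fpt(\m)$ of Takagi and Watanabe \cite{TW} measures how deep in the maximal ideal $\m$ of an $F$-pure ring $R$ one can find elements along which the Frobenius map splits. When $R$ is standard graded, De~Stefani and N\'u\~nez-Betancourt \cite{dSNB} showed that it is at most $-a(R)$, with equality for Gorenstein rings. This established part of the following prediction of Hirose, Watanabe, and Yoshida:

\begin{conj}[{\cite[Conjecture~1.1]{HWY}}]
\label{conj:HWY}
Among strongly $F$-regular standard graded rings over an $F$-finite field, the Gorenstein rings are exactly those with $\fpt(\m)=-a(R)$.
\end{conj}

Strongly $F$-regular rings are normal, $F$-pure, and Cohen-Macaulay, so the conjecture is contained in the next theorem. Our purpose is to give a short proof of it.

\begin{mainthm1}
Let $(R,\m)$ be a normal $F$-pure standard graded ring over an $F$-finite field of characteristic $p>0$. Then $\fpt(\m)\le -a(R)$, and equality holds precisely when $R$ is quasi-Gorenstein.
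\end{mainthm1}

Under the extra hypothesis that the anti-canonical cover of $R$ is Noetherian, this is the main theorem of Singh, Takagi, and Varbaro \cite[Theorem~A]{STV}. One of their proofs goes through an auxiliary threshold $c(\m)$, and the other through a Fedder-type criterion and symbolic powers of the canonical module $\omega$. The unconditional statement is due to Pande \cite[Theorem~3.1]{Pa}, whose work is the closest to ours. She passes to an algebraically closed field, translates both invariants into statements about Weil divisors on $\Proj R$, and uses intersection numbers to show that an effective divisor which is a limit of anti-effective classes must be zero.

Our proof works in $R$ itself, and needs no base change, projective geometry, multiplicities, or symbolic powers. Like Pande's, it starts from an element $w\in\omega$ of least degree and from duality for the Frobenius map. For each $q=p^e$, duality turns $w$ and an optimal splitting into a nonzero element $u_q\in\omega$. We then make two observations:
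\begin{enumerate}[\quad\rm(1)]
\item If $\omega\ne Rw$, then some valuation tends to infinity on the elements $u_q$.
\item If $\fpt(\m)=-a(R)$, then the $u_q$ have bounded degree, so they all lie in one finite-dimensional vector space.
\end{enumerate}
These conclusions are incompatible. The simplification comes from (2). The definition of the threshold gives only $\deg u_q=o(q)$. This is the information used in \cite{Pa}, and to exploit it one must bound orders of vanishing linearly in terms of degrees. Division with remainder improves $o(q)$ to a constant, and then linear algebra suffices. The estimate in question is known \cite[Proposition~2.16]{dSNBS}, and we include its brief proof as Lemma~\ref{lem:uniform}.

Since it does not involve $\Proj R$, the argument also applies to local rings, with Chevalley's lemma in place of finite-dimensionality. Theorem~\ref{thm:local} shows that a normal $F$-finite $F$-pure local ring is quasi-Gorenstein exactly when $\fpt(\m)=c(\m)$. This is \cite[Conjecture~3.7]{STV}, proved in \cite[Theorem~3.14]{STV} for rings with a Noetherian anti-canonical cover. Pande remarks that her techniques do not seem to extend directly to it, and we know of no earlier proof in general.

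The characteristic zero counterpart, \cite[Theorem~B]{STV}, likewise holds with no hypothesis on the anti-canonical cover:

\begin{mainthm2}
Let $(R,\m)$ be a normal standard graded ring over an algebraically closed field of characteristic zero, with $\Spec R$ log canonical in the sense of de~Fernex-Hacon. Then $\lct(\m)\le -a(R)$, and equality holds precisely when $R$ is quasi-Gorenstein.
\end{mainthm2}

Here we do use a degree estimate, in the spirit of \cite{Pa}. The proof of Theorem~A is complete at the end of Section~\ref{sec:graded} and does not depend on the later sections.

\medskip

Rings are commutative and Noetherian. A graded ring $R$ is \textit{standard} if $R_0=k$ is a field and $R=k[R_1]$; we then write $\m=R_{>0}$. We always assume $d=\dim R>0$, since the thresholds are defined for nonzero ideals.

\section{Preliminaries on Frobenius splittings}
\label{sec:prelim}

In this section $(R,\m)$ is a normal $F$-finite $F$-pure domain of characteristic $p>0$, either local or standard graded. Fix generators $x_1,\dots,x_n$ of $\m$, of degree one in the graded case. The letter $q=p^e$ denotes a power of $p$ with $e\ge1$. An additive map $\phi$ between $R$-modules is \textit{$q^{-1}$-linear} if $\phi(b^qy)=b\phi(y)$ for all $b\in R$ and all $y$. Thus the $q^{-1}$-linear maps $M\to N$ are the elements of $\Hom_R(F^e_*M,N)$.

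\begin{defn}
Let $\nu(q)$ be the largest $r$ such that $\phi(f)=1$ for some $f\in\m^r$ and some $q^{-1}$-linear map $\phi\colon R\to R$. The \textit{$F$-pure threshold} of $\m$ is $\fpt(\m)=\lim_{q\to\infty}\nu(q)/q$.
\end{defn}

One may take $f$ to be a monomial. Indeed, if $f=\sum_{|\alpha|=r}b_\alpha x^\alpha$, then one of the maps $y\mapsto\phi(b_\alpha y)$ sends $x^\alpha$ outside $\m$. This map, or in the graded case one of its homogeneous components, sends $x^\alpha$ to a unit, and we can rescale. So for each $q$ we fix
\[
\text{a monomial $f_q$ of degree $\nu(q)$, and a $q^{-1}$-linear map $\phi_q\colon R\to R$ with $\phi_q(f_q)=1$.}
\]
In the graded case we take $\phi_q$ homogeneous, that is, $\phi_q(R_i)\subseteq R_{(i-\nu(q))/q}$ for all $i$. Graded pieces of non-integral degree are zero.

\begin{lem}[{cf.~\cite[Proposition~2.16]{dSNBS}}]
\label{lem:uniform}
For every $q$, one has $q\fpt(\m)-\nu(q)\le n$.
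\end{lem}

\begin{proof}
Let $Q$ be a power of $p$, and write $f_{qQ}=x^{Q\beta+\gamma}$ with $0\le\gamma_i<Q$. The map $y\mapsto\phi_{qQ}(x^\gamma y^Q)$ is $q^{-1}$-linear and sends $x^\beta$ to $1$. Hence $\nu(q)\ge|\beta|\ge\nu(qQ)/Q-n$. Now let $Q\to\infty$.
\end{proof}

Suppose now that $R$ is graded or complete. The \textit{canonical module} $\omega$ is the (graded) Matlis dual of $H=H^d_\m(R)$. It is finitely generated and torsion-free of rank one, so for $y,w\in\omega$ with $w\ne0$, the ratio $y/w$ is an element of the fraction field $K$ of $R$. The ring $R$ is \textit{quasi-Gorenstein} if $\omega$ is cyclic. In the graded case, $-a(R)$ is the least degree in which $\omega$ is nonzero \cite{GW}.

We use the standard duality isomorphism $F^e_*\omega\cong\Hom_R(F^e_*R,\omega)$, which holds because both sides are Matlis dual to $F^e_*H\cong F^e_*R\otimes_RH$. In terms of the \textit{trace map} $T_q\colon\omega\to\omega$, the $q^{-1}$-linear map dual to the Frobenius action $F^e$ on $H$, it says:
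\begin{equation}
\label{eq:duality}
\text{each $q^{-1}$-linear map $R\to\omega$ equals $y\mapsto T_q(yu)$ for a unique $u\in\omega$.}
\end{equation}
In the graded case the isomorphism preserves degrees: $u\in\omega_j$ exactly when the map sends each $R_i$ into $\omega_{(i+j)/q}$.

\section{Positive characteristic case I: graded rings}
\label{sec:graded}

We first construct the elements $u_q$. The construction is an elementwise form of the familiar correspondence between splittings and sections of $\omega^{(1-q)}$, which goes back to \cite{MR} and is used in both \cite{STV} and \cite{Pa}.

\begin{prop}
\label{prop:key}
Let $R$ be as in Section~\ref{sec:prelim}, and either graded or complete. For each nonzero $w\in\omega$, there are elements $u_q\in\omega$ with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item $T_q(f_qu_q)=w$. In particular, $u_q\ne0$.
\item If $R$ is graded and $w\in\omega_s$, then $u_q$ is homogeneous of degree $qs-\nu(q)$.
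\item If $\omega\ne Rw$, then there is a discrete valuation $v$ of $K$, nonnegative on $R$, such that $v(u_q/w)\to\infty$ as $q\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Use \eqref{eq:duality} to define $u_q$ by
\[
T_q(yu_q)=\phi_q(y)\,w\qquad\text{for all }y\in R.
\]
Taking $y=f_q$ gives (1), and comparing degrees gives (2).

For (3), choose $w'\in\omega\setminus Rw$, and define $u'_q$ from $w'$ in the same way. Write $w'/w=a/b$ with $a,b\in R$. Then
\[
T_q(ya^qu_q)=\phi_q(y)\,aw=\phi_q(y)\,bw'=T_q(yb^qu'_q)\qquad\text{for all }y\in R,
\]
so $a^qu_q=b^qu'_q$ by the uniqueness in \eqref{eq:duality}. As $R$ is normal and $a/b\notin R$, there is a discrete valuation $v$, nonnegative on $R$, with $v(b/a)\ge1$. Therefore
\[
v(u_q/w)\ \ge\ q+v(u'_q/w).
\]
The last term is bounded below independently of $q$, because $\omega$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~A]
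Put $s=-a(R)$, choose a nonzero $w\in\omega_s$, and take $u_q$ as in Proposition~\ref{prop:key}. Since $s$ is the least degree in $\omega$, the ring $R$ is quasi-Gorenstein exactly when $\omega=Rw$. For the same reason $qs-\nu(q)=\deg u_q\ge s$, and so $\fpt(\m)\le s$.

Suppose that $\omega=Rw$. Then $f_qu_q/w$ is an element of $R_{(q-1)s}\subseteq\m^{(q-1)s}$, and the $q^{-1}$-linear map $R\to R$ given by $y\mapsto T_q(yw)/w$ sends it to $1$. Hence $\nu(q)\ge(q-1)s$, and $\fpt(\m)=s$.

Conversely, suppose that $\fpt(\m)=s$. Lemma~\ref{lem:uniform} gives $\deg u_q=qs-\nu(q)\le n$, so the elements $u_q/w$ span a finite-dimensional $k$-subspace of $K$. A valuation that is nonnegative on $R$ is trivial on $k$, so nonzero elements with distinct values are linearly independent over $k$. Such a valuation therefore takes only finitely many values on the $u_q/w$. By Proposition~\ref{prop:key}~(3), we conclude that $\omega=Rw$.
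\end{proof}

\begin{rem}
The proof also covers normal $F$-pure $\N$-graded rings over an $F$-finite field $R_0$ that have a system of parameters of degree one, which includes the setting of \cite[Theorem~3.1]{Pa}. Take the $x_i$ homogeneous, and let $f_q$ be a product of $\nu(q)$ of them. Then $\deg u_q=qs-\deg f_q\le qs-\nu(q)$, which is all that the first and third paragraphs need. In the second paragraph, use that $R_j\subseteq\m^{j-C}$ for a constant $C$ and all $j\ge C$; this holds because $R$ is a finite module over the subring generated by the parameters.
\end{rem}

\section{Positive characteristic case II: local rings}
\label{sec:local}

For a local ring, the role of $-a(R)$ is played by the following threshold.

\begin{defn}[{\cite[Definition~3.1]{STV}}]
Let $(R,\m)$ be an $F$-finite $F$-pure local ring. Call $t\ge0$ \textit{admissible} if each nonzero $z\in H=H^d_\m(R)$ satisfies $\m^{\lceil t(q-1)\rceil}F^e(z)\ne0$ for infinitely many $q=p^e$. Then $c(\m)$ is the supremum of the admissible numbers.
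\end{defn}

We use Chevalley's lemma: if $M$ is a finitely generated module over a complete local ring $(R,\m)$, and $M_1\supseteq M_2\supseteq\cdots$ are submodules with zero intersection, then each $\m^NM$ contains some $M_j$. This is \cite[Lemma~7]{Ch}, applied to the ring $R\ltimes M$.

\begin{thm}
\label{thm:local}
Let $(R,\m)$ be a normal $F$-finite $F$-pure local ring. Then $\fpt(\m)\le c(\m)$, and equality holds precisely when $R$ is quasi-Gorenstein.
\end{thm}

\begin{proof}
The completion of $R$ is normal, as $F$-finite rings are excellent \cite{Ku}. Completion commutes with $F^e_*$ and with $\Hom_R(F^e_*R,R)$, and does not change $H$. It thus preserves the hypotheses, both thresholds, and the quasi-Gorenstein property, so we may assume that $R$ is complete. Matlis duality then gives, for each $q=p^e$ and $r\ge0$,
\begin{equation}
\label{eq:matlis}
T_q(\m^r\omega)=\omega\quad\Longleftrightarrow\quad\{z\in H\mid\m^rF^e(z)=0\}=0.
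\end{equation}
When these conditions hold, iterating the second one shows that $\m^{r(1+q+\dots+q^{j-1})}F^{je}(z)\ne0$ for all $z\ne0$ and $j\ge1$. Hence
\begin{equation}
\label{eq:lower}
T_q(\m^r\omega)=\omega\quad\Longrightarrow\quad c(\m)\ge r/(q-1).
\end{equation}
By Proposition~\ref{prop:key}~(1), this applies with $r=\nu(q)$ for every $q$. Thus $c(\m)\ge\fpt(\m)$.

Suppose that $\omega=Rw$. Then the socle of $H$ is simple, and a generator $z$ of it lies in every nonzero submodule of $H$. Let $t$ be admissible. Applying the definition to $z$, we see that the conditions in \eqref{eq:matlis} hold with $r=\lceil t(q-1)\rceil$ for infinitely many $q$. For these $q$, the map $y\mapsto T_q(yw)/w$ sends an element of $\m^r$ to $1$, so $\nu(q)\ge t(q-1)$. It follows that $\fpt(\m)\ge c(\m)$.

Suppose instead that $\omega$ is not cyclic. Let $w\in\omega$ be nonzero, and take $u_q$ and $v$ as in Proposition~\ref{prop:key}. The submodules $M_j=\{y\in\omega\mid v(y/w)\ge j\}$ have zero intersection, so one of them lies in $\m^{n+1}\omega$ by Chevalley's lemma. For all large $q$ we therefore have $u_q\in\m^{n+1}\omega$, and
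\[
w=T_q(f_qu_q)\in T_q(\m^{\nu(q)+n+1}\omega).
\]
Choose $q$ so large that this holds for each $w$ in a finite generating set of $\omega$. Then \eqref{eq:lower} and Lemma~\ref{lem:uniform} give
\[
c(\m)\ \ge\ \frac{\nu(q)+n+1}{q-1}\ \ge\ \frac{q\fpt(\m)+1}{q-1}\ >\ \fpt(\m).\qedhere
\]
\end{proof}

\section{Characteristic zero case}

Let $R$ be as in Theorem~B, and put $X=\Spec R$ and $s=-a(R)$.

\begin{defn}[{\cite[Proposition~7.2]{dFH}}]
The pair $(X,\m^t)$ is \textit{log canonical in the sense of de~Fernex-Hacon} if $((X,\Delta);\m^t)$ is log canonical in the usual sense for some effective $\Q$-divisor $\Delta$ with $K_X+\Delta$ $\Q$-Cartier. The case $t=0$ is the condition on $X$ itself, and $\lct(\m)$ is the supremum of all such $t\ge0$.
\end{defn}

We compute on the blow-up $\pi\colon Y\to X$ of $\m$, as in \cite[Proposition~5.4]{SS} and \cite[Section~5]{STV}. It is a line bundle over $Z=\Proj R$, covered by the normal charts $U\times\A^1=\Spec A[x]$, where $0\ne x\in R_1$, $A=[R_x]_0$, and $U=\Spec A$. The zero section $E$ is defined by $x$, and $\m\sO_Y=\sO_Y(-E)$. For $0\ne f\in R$, the order $\ord_E(f)$ is the degree of the lowest homogeneous component of $f$.

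The graded canonical module $\omega$ consists of the rational $d$-forms on $X$ that are regular in codimension one, graded by the $k^*$-action; cf.~\cite[Theorem~2.8]{Wa}. Fix a nonzero $w\in\omega_s$, and take the canonical divisor of each birational model of $X$ to be the divisor of $w$. Then $K_X\ge0$, and $K_X=0$ exactly when $\omega=Rw$, that is, when $R$ is quasi-Gorenstein. On a chart, homogeneity gives
\begin{equation}
\label{eq:form}
w=x^{s-1}\,\theta\wedge dx
\end{equation}
for a rational $(d-1)$-form $\theta$ on $U$. In particular, $E$ has coefficient $s-1$ in $K_Y$.

\begin{proof}[Proof of Theorem~B]
Let $((X,\Delta);\m^t)$ be log canonical. Choose $r\ge1$ and $f\in R$ such that $r(K_X+\Delta)=\divi(f)$ near $\m$. The coefficient of $E$ in $K_Y-\pi^*(K_X+\Delta)-tE$ is at least $-1$, which means that
\begin{equation}
\label{eq:discrepancy}
t\ \le\ s-\ord_E(f)/r.
\end{equation}
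Hence $0\le\lct(\m)\le s$.

Suppose that $R$ is not quasi-Gorenstein, and let $\p$ be the prime ideal of a component of $K_X$. It is a minimal prime of the graded module $\omega/Rw$, so it is homogeneous and contained in $\m$. Thus $f$ lies in the homogeneous ideal $\p^{(r)}$, and so does its lowest homogeneous component $f_0$. The associativity formula for multiplicities gives
\[
e(R)\ord_E(f)\ =\ e(R/f_0R)\ \ge\ \operatorname{length}(R_\p/f_0R_\p)\ \ge\ r.
\]
By \eqref{eq:discrepancy}, we obtain $\lct(\m)\le s-1/e(R)<s$.

Suppose that $R$ is quasi-Gorenstein. Then $K_X=0$, so any boundary $\Delta$ is $\Q$-Cartier and can be dropped; that is, $X$ is log canonical in the usual sense. Take a log resolution $Z'\to Z$, and let $U'$ be the preimage of $U$. The line bundle $Y'=Y\times_ZZ'$, with zero section $E'$, is a log resolution of $(X,\m)$. By \eqref{eq:form}, on the chart $U'\times\A^1$ we have
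\[
K_{Y'}-sE'\ =\ \divi_{U'}(\theta)\times\A^1-E'.
\]
The coefficients of $\divi_{U'}(\theta)\times\A^1$ are coefficients of $K_{Y'}=K_{Y'/X}$, so they are at least $-1$. Therefore $(X,\m^s)$ is log canonical, and $\lct(\m)=s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch}
C.~Chevalley, On the theory of local rings, Ann. of Math. (2)~\textbf{44} (1943), 690--708.

\bibitem{dFH}
T.~de~Fernex and C.~Hacon, Singularities on normal varieties, Compos. Math.~\textbf{145} (2009), 393--414.

\bibitem{dSNB}
A.~De~Stefani and L.~N\'u\~nez-Betancourt, $F$-thresholds of graded rings, Nagoya Math. J.~\textbf{229} (2018), 141--168.

\bibitem{dSNBS}
A.~De~Stefani, L.~N\'u\~nez-Betancourt, and I.~Smirnov, The defect of the $F$-pure threshold, arXiv:2501.13613.

\bibitem{GW}
S.~Goto and K.-i.~Watanabe, On graded rings, I, J. Math. Soc. Japan~\textbf{30} (1978), 179--213.

\bibitem{HWY}
D.~Hirose, K.-i.~Watanabe, and K.~Yoshida, $F$-thresholds versus $a$-invariants for standard graded toric rings, Comm. Algebra~\textbf{42} (2014), 2704--2720.

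\bibitem{Ku}
E.~Kunz, On Noetherian rings of characteristic $p$, Amer. J. Math.~\textbf{98} (1976), 999--1013.

\bibitem{MR}
V.~B.~Mehta and A.~Ramanathan, Frobenius splitting and cohomology vanishing for Schubert varieties, Ann. of Math. (2)~\textbf{122} (1985), 27--40.

\bibitem{Pa}
S.~Pande, The $F$-pure threshold versus the $a$-invariant for standard graded rings, arXiv:2508.04940.

\bibitem{SS}
K.~Schwede and K.~E.~Smith, Globally $F$-regular and log Fano varieties, Adv. Math.~\textbf{224} (2010), 863--894.

\bibitem{STV}
A.~K.~Singh, S.~Takagi, and M.~Varbaro, A Gorenstein criterion for strongly $F$-regular and log terminal singularities, Int. Math. Res. Not. IMRN~\textbf{2017}, no.~21, 6484--6522. Numbering follows arXiv:1603.08422.

\bibitem{TW}
S.~Takagi and K.-i.~Watanabe, On $F$-pure thresholds, J. Algebra~\textbf{282} (2004), 278--297.

\bibitem{Wa}
K.-i.~Watanabe, Some remarks concerning Demazure's construction of normal graded rings, Nagoya Math. J.~\textbf{83} (1981), 203--211.

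\end{thebibliography}
\end{document}
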